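\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}} \def\GL{\mathrm{GL}} \def\PGL{\mathrm{PGL}}
\def\Aut{\mathrm{Aut}} \def\Sym{\mathrm{Sym}} \def\Persp{\mathrm{Persp}}
\def\GammaL{\Gamma\mathrm{L}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}}
\def\AGammaL{\mathrm{A}\Gamma\mathrm{L}}
\def\K{\mathcal{K}} \def\L{\mathcal{L}} \def\P{\mathcal{P}}
\def\F{\mathbb{F}}

\title{A short proof determining the full automorphism group of the semisymmetric graphs arising from arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An arc $\K$ of size $q=p^h$ in a hyperplane of $\PG(n+1,q)$ gives rise to a $q$-regular bipartite graph $\Gamma_{n,q}(\K)$, the incidence graph of its {\em linear representation}. Cara, Rottey and Van de Voorde proved that all automorphisms of this graph come from collineations when $q\geq n+3$ or $q=p=n+2$, provided that $n\geq 3$ or $q$ is odd. We give a short proof that needs only linear algebra. A count of paths of length four recognises both the bipartition and the parallel classes of lines, after which a single functional equation yields semilinearity. The method also gives the full group for the remaining $q$-arcs with $q\leq n+2$, under the same proviso.
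\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, $q=p^h$ with $p$ prime, and $n\geq 2$.

\begin{definition}
A regular graph is {\em semisymmetric} when its automorphism group has a single orbit on edges and more than one orbit on vertices.
\end{definition}

Cara, Rottey and Van de Voorde \cite{CRV} obtained semisymmetric graphs $\Gamma_{n,q}(\K)$ from sets $\K$ of $q$ points in a hyperplane of $\PG(n+1,q)$. Their graphs include those of Du, Wang and Zhang \cite{Du} and of Lazebnik and Viglione \cite{LV}. Their main theorem \cite[Theorem 3.5]{CRV} says that $\Aut(\Gamma_{n,q}(\K))\cong\PGammaL(n+2,q)_\K$ for every $q$-arc $\K$, if $q\geq n+3$ or $q=p=n+2$, and if moreover $n\geq 3$ or $q$ is odd. We reprove it here as Theorem \ref{main}.

The original proof, which is the only one we know of and the one to which the survey \cite[Section 4.4.2]{LW} refers, has two parts. The companion paper \cite{iso} develops a theory of {\em rigid subspaces}, using reguli of hyperbolic quadrics and two inductions on the dimension. It shows that an automorphism preserves every direction in the {\em closure} of $\K$, and hence is a collineation if this closure is the whole hyperplane. Four further lemmas in \cite{CRV} determine the closure of a $q$-arc. The later paper \cite{DRV} builds on the same theory. The results of \cite{iso,DRV} cover many sets other than arcs, and we do not reprove them in that generality.

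Our proof considers only the directions of $\K$ itself. It uses no rigid subspaces, quadrics, closures or induction on the dimension, and it does not invoke the fundamental theorem of projective geometry or any other outside result. It occupies Section \ref{graph} and the start of Section \ref{arcs}; Sections \ref{small} and \ref{nrc} are applications.

Several ingredients have precedents. Vertices at distance four serve to tell points from lines in \cite[Lemma 2.1]{iso}, and counting transversals of two lines is familiar from the study of regular pairs in generalised quadrangles \cite{PT}. We use one such count to obtain the bipartition and the parallelism at once. That a map preserving parallelism in the directions of a frame is diagonal and additive is known, see Artstein-Avidan and Slomka \cite[Theorems 1.1 and 1.2]{AS} for the real case. The passage from there to a field automorphism follows the classical proof of the fundamental theorem of affine geometry. Finally, Lemma \ref{coordinates} is a coordinate form of the count in \cite[Lemma 3.1]{CRV}.

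\section{The graph $\Gamma_{n,q}(\K)$ and its paths of length four}\label{graph}

Fix a hyperplane $H_\infty$ of $\PG(n+1,q)$ and let $V=\F_q^{n+1}$. We identify the points outside $H_\infty$ with the vectors $x=(x_0,\ldots,x_n)$ of $V$. The points of $H_\infty$ are then the one-dimensional subspaces of $V$, which we call {\em directions}. We write $e_0,\ldots,e_n$ for the standard basis and put $e=e_0+\cdots+e_n$.

\begin{definition}
A {\em $q$-arc} is a set $\K$ of $q\geq n+1$ directions, any $n+1$ of which are linearly independent. The bipartite graph $\Gamma_{n,q}(\K)$ has as vertices the {\em points} $\P=V$ and the {\em lines} $\L=\{x+U\mid x\in V,\ U\in\K\}$, each line being adjacent to the points it contains.
\end{definition}

This graph is $q$-regular, and it is connected because $\K$ spans $V$. The elements of $\PGammaL(n+2,q)$ stabilising $H_\infty$ act faithfully on $V$, as the maps $x\mapsto g(x)+b$ with $g\in\GammaL(V)$ and $b\in V$. An isomorphism of graphs induced by such a map is called {\em geometric}. Since $\K$ spans $H_\infty$, the geometric automorphisms of $\Gamma_{n,q}(\K)$ form the group $\PGammaL(n+2,q)_\K$.

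\begin{definition}
Two distinct vertices are {\em linked} if they are joined by at least $q$ paths of length four.
\end{definition}

Linked vertices are both points or both lines, and isomorphisms preserve the relation of being linked.

\begin{lemma}\label{count}
Let $\K$ be a $q$-arc.
\begin{itemize}
\item[(i)] Distinct lines $x+U$ and $y+W$ of $\L$ are linked if and only if $U=W$ and $y-x\in U+Z$ for some $Z\in\K$.
\item[(ii)] If $n\geq 3$ or $q$ is odd, then no two points are linked.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The middle vertex of a path of length four between the two lines is a line with some direction $Z\in\K\setminus\{U,W\}$. It meets them in points $x+u$ and $y+w$, so that
\[y-x=u+z-w,\qquad u\in U,\ z\in Z,\ w\in W.\]
If $U\neq W$, then $U,Z,W$ are independent. Each $Z$ therefore accounts for at most one path, and there are at most $q-2$ paths. If $U=W$, then a path can only exist if $y-x\in U+Z$ for some $Z\in\K$. When this holds, $Z\neq U$ since the lines are distinct, and each of the $q$ lines with direction $Z$ in the plane $x+U+Z$ gives a path.

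(ii) The paths of length four from $x$ to $y$ correspond to the decompositions $y-x=u+w$, where $u\in U$ and $w\in W$ are non-zero and $U,W\in\K$ are distinct. As any three directions of $\K$ are independent, each $U$ occurs for at most one path. Interchanging $u$ and $w$ pairs off the paths. Their number is thus even and at most $q$, which settles the case of odd $q$. If $n\geq 3$, then any four directions of $\K$ are independent, so $y-x$ determines $\{U,W\}$ and there are at most $2<q$ paths.
\end{proof}

\begin{corollary}\label{parallel}
Let $\K,\K'$ be $q$-arcs and let $\alpha:\Gamma_{n,q}(\K)\to\Gamma_{n,q}(\K')$ be an isomorphism.
\begin{itemize}
\item[(i)] If $n\geq 3$ or $q$ is odd, then $\alpha(\P)=\P$.
\item[(ii)] If $\alpha(\P)=\P$, then there is a bijection $U\mapsto U'$ from $\K$ to $\K'$ such that $\alpha(x+U)=\alpha(x)+U'$ for all $x\in V$ and $U\in\K$.
\end{itemize}
\end{corollary}
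\begin{proof}
(i) By Lemma \ref{count}, the points are exactly the vertices that are linked to no vertex.

(ii) Linked lines are parallel. Conversely, given $x+U$ and $y+U$, write $y-x=z_1+\cdots+z_m$ with each $z_j$ in a member of $\K$. Consecutive lines in the sequence $x+z_1+\cdots+z_j+U$, $0\leq j\leq m$, are equal or linked. So two lines are parallel if and only if a chain of linked lines joins them, and $\alpha$ maps parallel classes onto parallel classes.
\end{proof}

The table lists the groups found below, assuming that $n\geq 3$ or $q$ is odd. Here $\Persp(H_\infty)$ is the group of maps $x\mapsto\lambda x+b$ with $\lambda\in\F_q^*$ and $b\in V$.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$\K$ & Range & $\Aut(\Gamma_{n,q}(\K))$ & Theorem\\ \hline
any $q$-arc & $q\geq n+3$ or $q=p=n+2$ & $\PGammaL(n+2,q)_\K$ & \ref{main}\\
basis & $q=n+1$ & $\Sym(q)\wr\Sym(q)$ & \ref{boundary}\\
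frame & $q=n+2$ & $V\rtimes(\GL(h,p)\times\Sym(q))$ & \ref{boundary}\\
$\subset$ NRC & $q\geq n+3$ & $\Persp(H_\infty)\rtimes\AGammaL(1,q)$ & \ref{curve}\\ \hline
\end{tabular}
\end{center}

\section{Automorphisms of the graphs arising from arcs}\label{arcs}

We first record what parallelism implies in coordinates. The second lemma is the only step that needs the hypothesis `$q\geq n+3$ or $q$ prime'.

\begin{lemma}\label{diagonal}
Let $\alpha$ be a permutation of $V$ with $\alpha(x+\langle e_j\rangle)=\alpha(x)+\langle e_j\rangle$ for all $x$ and $j$. Then $\alpha(x)=(\sigma_0(x_0),\ldots,\sigma_n(x_n))$ for some permutations $\sigma_i$ of $\F_q$.
\end{lemma}
\begin{proof}
Changing $x_j$ changes only the $j$-th coordinate of $\alpha(x)$. Hence the $i$-th coordinate of $\alpha(x)$ is a function of $x_i$ alone, and this function is onto because $\alpha$ is.
\end{proof}

\begin{lemma}\label{coordinates}
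Let $\K$ be a $q$-arc containing $\langle e_0\rangle,\ldots,\langle e_n\rangle,\langle e\rangle$, and let $A$ be the set of vectors $a$ with $a_0=1$ and $\langle a\rangle\in\K\setminus\{\langle e_0\rangle\}$. If $q\geq n+3$ or $q=p$, then the coordinates of the vectors of $A$ generate the additive group of $\F_q$.
\end{lemma}
\begin{proof}
For $q=p$, the element $1$ suffices. Let $q\geq n+3$. The hyperplane $X_i=0$ already contains $n$ of the directions $\langle e_k\rangle$, so the other $q-n-1$ directions of $\K$ have no zero coordinate. In particular $|A|=q-n-1\geq 2$. For distinct $a,b\in A$ and $i\neq j$ we have
\[a_ib_j\neq a_jb_i,\]
since otherwise the hyperplane $a_jX_i=a_iX_j$ would contain $a$, $b$ and $n-1$ of the $e_k$.

Taking $(i,j)=(0,1)$, we see that $a_1$ assumes $q-n-1$ distinct non-zero values on $A$. Taking $b=e$, we see that any $a\in A\setminus\{e\}$ has $n+1$ distinct non-zero coordinates. One of the numbers $q-n-1$ and $n+1$ is at least $q/2$. Counting $0$ as well, the subgroup generated by the coordinates has more than $q/2$ elements, so it is $\F_q$.
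\end{proof}

\begin{theorem}\label{main}
Let $\K,\K'$ be $q$-arcs in $\PG(n,q)$, where $q\geq n+3$, or $q=p=n+2$, or $(n,q)=(2,3)$. Then every isomorphism $\alpha:\Gamma_{n,q}(\K)\to\Gamma_{n,q}(\K')$ with $\alpha(\P)=\P$ is geometric. If $n\geq 3$ or $q$ is odd, then every isomorphism is geometric, the graph $\Gamma_{n,q}(\K)$ is not vertex-transitive, and
\[\Aut(\Gamma_{n,q}(\K))\cong\PGammaL(n+2,q)_\K.\]
\end{theorem}
\begin{proof}
By Corollary \ref{parallel}(i), only the first assertion needs proof. Let $U\mapsto U'$ be as in Corollary \ref{parallel}(ii). We are free to compose $\alpha$ on either side with invertible affine maps, replacing the arcs by their images.

If $(n,q)=(2,3)$, then both arcs are bases, so we may assume that Lemma \ref{diagonal} applies. Every permutation of $\F_3$ is affine, hence so is $\alpha$.

Now let $q\geq n+2$. Any $n+2$ directions of an arc form a frame, and $\GL(V)$ is transitive on ordered frames. We may therefore assume that $\alpha(0)=0$, that both arcs contain $\langle e_0\rangle,\ldots,\langle e_n\rangle,\langle e\rangle$, and that $U'=U$ for these directions. After multiplication by a scalar, also $\alpha(e)=e$. Apply Lemma \ref{diagonal}. Since $\alpha(te)\in\langle e\rangle$ for all $t$, the permutations $\sigma_i$ coincide:
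\[\alpha(x)=(\sigma(x_0),\ldots,\sigma(x_n)),\qquad \sigma(0)=0,\quad\sigma(1)=1.\]

Let $A$ be as in Lemma \ref{coordinates}, let $a\in A$ and put $U=\langle a\rangle$. Then $U'$ is spanned by $\alpha(a)=(1,\sigma(a_1),\ldots,\sigma(a_n))$. For $s,t\in\F_q$ and $1\leq i\leq n$, the vector $\alpha(se_i+ta)-\alpha(se_i)$ lies in $U'$ and has $0$-th coordinate $\sigma(t)$, so it equals $\sigma(t)\alpha(a)$. Its $i$-th coordinate gives
\begin{equation}\label{key}
\sigma(s+ta_i)=\sigma(s)+\sigma(t)\sigma(a_i).
\end{equation}
For $a=e$, this says that $\sigma$ is additive. Consequently
\[F=\{c\in\F_q\mid \sigma(tc)=\sigma(t)\sigma(c)\mbox{ for all }t\in\F_q\}\]
is an additive subgroup of $\F_q$. It contains $1$, and by (\ref{key}) with $s=0$ it contains every $a_i$. Lemma \ref{coordinates} yields $F=\F_q$. Thus $\sigma$ is a field automorphism and $\alpha$ is semilinear on $\P$. As a line is determined by its points, $\alpha$ is geometric.
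\end{proof}

\begin{remark}
The size $|\K|=q$ is a standing assumption in \cite{CRV}, although the statement of their Theorem 3.5 does not repeat it. The exclusion of $n=2$ with $q$ even is necessary: for $q$ points of a conic, some automorphism then interchanges $\P$ and $\L$ \cite[Section 2]{iso}. For $n=2$ and even $q\geq 8$, Theorem \ref{main} still shows that the geometric automorphisms form a subgroup of index at most $2$.
\end{remark}

\subsection{$\K$ is a basis or a frame}\label{small}

The same steps deal with the $q$-arcs not covered by Theorem \ref{main}. Part (i) below amounts to the well-known automorphism group of a Hamming graph. The general theory behind part (ii), for sets whose closure is a subgeometry, is in \cite{DRV}.

\begin{theorem}\label{boundary}
Let $\K$ be a $q$-arc in $\PG(n,q)$, where $n\geq 3$ or $q$ is odd. Put $G=\Aut(\Gamma_{n,q}(\K))$, and let $m$ be the index of $\PGammaL(n+2,q)_\K$ in $G$.
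\begin{itemize}
\item[(i)] If $q=n+1$, then $G\cong\Sym(q)\wr\Sym(q)$ and $m=((q-2)!)^q/h$.
\item[(ii)] If $q=n+2$, then $G\cong V\rtimes(\GL(h,p)\times\Sym(q))$ and $m=|\GL(h,p)|/(h(q-1))$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take $\K=\{\langle e_0\rangle,\ldots,\langle e_n\rangle\}$. The permutations of the coordinates and the maps $x\mapsto(\sigma_0(x_0),\ldots,\sigma_n(x_n))$ are automorphisms. By Corollary \ref{parallel} and Lemma \ref{diagonal}, they generate $G$. The geometric automorphisms are the maps $x\mapsto Mx^\theta+b$ with $M$ monomial and $\theta\in\Aut(\F_q)$, and there are $h\,q!\,(q(q-1))^q$ of these.

(ii) Take $\K=\{\langle e_0\rangle,\ldots,\langle e_n\rangle,\langle e\rangle\}$. The vectors $e_0,\ldots,e_n,-e$ sum to zero, so each permutation of them extends to a linear map with matrix over $\F_p$. This gives a subgroup $\Sym(q)$ of $G$, acting faithfully on $\K$. It commutes with the group $\GL(h,p)$ of additive bijections of $\F_q$, which acts coordinatewise on $V$, contains the scalars and fixes each member of $\K$. Both groups normalise the translations.

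Using a translation, an element of $\Sym(q)$ and a scalar, we can normalise any automorphism as in the proof of Theorem \ref{main}. That proof used only $q\geq n+2$ to show that $\sigma$ is additive, so the normalised map lies in $\GL(h,p)$. This determines $G$. An element of $G$ is geometric exactly when its component in $\GL(h,p)$ lies in $\GammaL(1,q)$, which has order $h(q-1)$.
\end{proof}

\begin{remark}
For $q=3,4,5$, part (i) gives $m=1,8,7776$, the values found by computer in \cite[Section 3.1]{CRV}. Clearly $m>1$ in (i) whenever $q>3$. In (ii), if $h>1$ then $q\geq 8$, and $m\geq(q-p)/h>1$. So the range of parameters in Theorem \ref{main} is best possible when $n\geq 3$ or $q$ is odd.
\end{remark}

\subsection{$\K$ lies on a normal rational curve}\label{nrc}

Put $v(t)=(1,t,\ldots,t^n)$. A {\em normal rational curve} (NRC) is a projective image of the arc $\{\langle v(t)\rangle\mid t\in\F_q\}\cup\{\langle e_n\rangle\}$. The next theorem is the principal application in \cite{CRV}. The stabiliser that it requires is classical (see D\"ur \cite{Dur} for the coding-theoretic version), but we include the short computation.

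\begin{theorem}\label{curve}
Let $q\geq n+3$, where $n\geq 3$ or $q$ is odd, and let $\K$ consist of $q$ points of a normal rational curve. Then $\Gamma_{n,q}(\K)$ is semisymmetric, and its automorphism group is isomorphic to $\Persp(H_\infty)\rtimes\AGammaL(1,q)$, of order $hq^{n+2}(q-1)^2$.
\end{theorem}
\begin{proof}
For $a\in\F_q^*$, $b\in\F_q$ and $\theta\in\Aut(\F_q)$, the binomial theorem provides a unique $\theta$-semilinear bijection of $V$ with $v(t)\mapsto v(at^\theta+b)$. These maps form a group $H\cong\AGammaL(1,q)$. Together with the reversal of the coordinates, $H$ generates a group that is transitive on the standard curve. So we may take $\K=\{\langle v(t)\rangle\mid t\in\F_q\}$.

The group $H$ is faithful and transitive on $\K$. Hence $H$ and the translations generate an edge-transitive group, and the graph is semisymmetric by Theorem \ref{main}. Also, $H$ normalises $\Persp(H_\infty)$ and meets it trivially. By Theorem \ref{main}, it remains to show that every $g\in\GammaL(V)$ stabilising $\K$ is a scalar multiple of an element of $H$. Composing with an element of $H$, we may assume that $g$ is linear. Write $g(v(t))=\lambda(t)v(\pi(t))$, where $\lambda(t)\neq 0$ and $\pi$ permutes $\F_q$.

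The polynomials in $t$ of degree at most $n$ are the linear forms in $v(t)$. So if $f$ is such a polynomial, then $\lambda(t)f(\pi(t))$ is given by another one. Choose a set $S$ of $n-1$ elements of $\F_q$, and apply this to $f=\prod_{s\in S}(X-\pi(s))$ and to $Xf$. The two resulting polynomials vanish on $S$, and the first vanishes nowhere else. Outside $S$ their quotient is $\pi(t)$. Cancelling $\prod_{s\in S}(t-s)$, we find that $\pi$ agrees outside $S$ with a fractional linear transformation, which is non-constant since $\pi$ is injective.

As $q\geq n+3$, any four elements of $\F_q$ lie outside some such $S$. A fractional linear transformation is determined by three values, so a single one agrees with $\pi$ on all of $\F_q$. It must fix $\infty$, whence $\pi(t)=at+b$. Composing once more with an element of $H$, we obtain a linear map fixing every member of $\K$. It fixes a frame and is therefore a scalar.
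\end{proof}

\begin{remark}
By the isomorphisms in \cite[Section 5]{CRV}, Theorem \ref{curve} describes the automorphism groups of the graphs of \cite{Du} and \cite{LV} in this range of parameters.
\end{remark}

\end{document}
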